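\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{theo*}{Main Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\C{\mathbb C}
\def\g{\mathfrak g}\def\f{\mathfrak f}\def\rr{\mathfrak r}\def\fa{\mathfrak a}
\def\ov{\overline}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\GL}{GL}

\begin{document}
\title{Volume and finite determinacy of Milnor invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that links of bounded volume cannot accumulate for the topology defined by rational Milnor invariants: a link of volume at most $V$ which agrees with a given link up to a sufficiently high order agrees with it in all orders. In particular, the length of the first non-vanishing Milnor invariant of a hyperbolic link is bounded in terms of its volume. We also determine, up to a polynomial factor, the volume needed to realize generic Milnor invariants. The case of mapping classes is treated as well: volumes of pseudo-Anosov mapping tori tend to infinity along the Johnson filtration, uniformly in the genus.
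\end{abstract}
\maketitle

\section*{Introduction}

Milnor's invariants $\ov\mu(I)$ of a link \cite{Mi1,Mi2} record the position of the longitudes in the nilpotent quotients of the link group. They form an infinite family of concordance invariants \cite{St,Ca}, and each finite part of this family is now well understood. In particular, write $r(I)$ for the largest multiplicity of an index in $I$. Audoux, Meilhan and Yasuhara \cite{AMY} showed that the information with $r(I)\le k$ is carried by the \emph{$k$--reduced peripheral system}, which classifies welded links up to \emph{self $w_k$-concordance}.

Each value of $k$ brings new information, so no finite part determines the whole family. The aim of this paper is to show that this ceases to be true when the geometry of the link is bounded. We denote by $\vol(L)$ the sum of the volumes of the hyperbolic pieces of the exterior of $L$. A bound on the volume bounds neither the crossing number nor the size of Milnor invariants. Our result is as follows.

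\begin{theo*}
Let $L_0$ be an $n$-component link, classical or welded, and let $V\ge0$. There is an integer $N$ such that the following are equivalent, for every classical $n$-component link $L$ with $\vol(L)\le V$.
\begin{enumerate}
\item $L$ and $L_0$ have isomorphic rational peripheral systems of class $N$.
\item $L$ and $L_0$ have isomorphic rational peripheral systems of every class.
\item $L$ and $L_0$ have isomorphic Malcev peripheral systems.
\end{enumerate}
\end{theo*}

Here is the meaning of these assertions. Let $G$ be the group of $L$, with lower central series $\Gamma_qG$. The \emph{rational peripheral system of class $q$} is the Malcev Lie algebra of $G/\Gamma_{q+1}G$, together with the logarithms of a meridian and a preferred longitude of each component, each such pair being taken up to conjugation. The \emph{Malcev peripheral system} is the inverse limit of these data. The $k$--reduced peripheral system determines the peripheral system of $G/\Gamma_kG$. Hence, by \cite[Thm.~4.3]{AMY}, all three assertions hold as soon as $L$ is self $w_{N+1}$-concordant to $L_0$.

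When $L_0$ is the trivial link, nothing is lost by working rationally, and we obtain the following.

\begin{cor*}
For all $n$ and $V$, there is an integer $k$ such that an $n$-component link of volume at most $V$, whose Milnor invariants with $r(I)\le k$ vanish, has all its Milnor invariants zero. For hyperbolic links, $k$ can be chosen to depend on $V$ only.
\end{cor*}

Thus a link whose first non-vanishing invariant is long has large volume, and so does every link concordant to it. Ionin, Ivanov, Kuzminskiy and Mikhailov recently proved that all Milnor invariants of a link vanish if and only if it is concordant to a sublink of a homology boundary link, and that this is decidable from a diagram \cite[Thm.~F]{IIKM}. The corollary says that one finite list of invariants tests this property on the whole infinite class of links of volume at most $V$.

The method also has quantitative consequences. On links of volume at most $V$, only $O(V+n)$ Milnor invariants without indeterminacy can be algebraically independent (Theorem \ref{th:dim}). It follows that generic Milnor invariants of length $d$ require a volume of order $n^d$, and that generic almost trivial link-homotopy classes require a volume of order $n!$, up to polynomial factors in both cases.

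The Main Theorem is a case of a statement on arbitrary $3$-manifolds with toral boundary (Theorem \ref{th:3mfd}). In the last section we apply it to mapping tori.

\begin{thm*}
For every $V$ there is an integer $k$ such that, on any closed orientable surface, every pseudo-Anosov class in the $k$th term of the Johnson filtration has a mapping torus of volume greater than $V$.
\end{thm*}

The closest earlier result known to us is that of Farb, Leininger and Margalit \cite{FLM}, who proved this statement with the dilatation in place of the volume. Bounded dilatation leaves finitely many conjugacy classes on a given surface, whereas bounded volume leaves infinitely many.

The proof combines three classical tools. The theorem of J\o rgensen and Thurston on thick parts \cite{Th,KR} allows us to place the relevant Lie algebras in finitely many algebraic families. An analogue of Mather's contact group \cite{Ma} turns the isomorphism problem into an orbit problem. The closedness of unipotent orbits then makes Hilbert's basis theorem available.

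Two limitations should be pointed out. The integer $N$ is not effective; we obtain an explicit exponential bound in the corollary only for links with nonzero Alexander polynomial (Proposition \ref{prop:eff}). Also, when $L_0$ is nontrivial, we make no claim on the torsion information in the nilpotent quotients.

\section{Algebraic preliminaries}

This section sets the notation and recalls some standard facts.

\subsection{Marked Lie algebras}

All Lie algebras are over $\Q$, and are finitely generated and complete for their lower central series. Ideals are closed, and presentations, pushouts and free products are taken in this category. We write $\g_q$ for the largest quotient of $\g$ which is nilpotent of class at most $q$.

A finitely generated group $G$ has a \emph{Malcev Lie algebra} $\g(G)$, with a map $\log\colon G\to\g(G)$, see \cite[App.~A]{Qu}. For any nilpotent Lie algebra $\mathfrak n$, homomorphisms $G\to\exp\mathfrak n$ correspond bijectively to homomorphisms $\g(G)\to\mathfrak n$. Consequently, $G\mapsto\g(G)$ respects presentations, pushouts and free products. The dimension of $\g(G)_q$ is the Hirsch length of $G/\Gamma_{q+1}G$. For a connected space $Y$, we set $\g(Y):=\g(\pi_1Y)$.

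\begin{defi}
Let $n\ge0$. An \emph{$n$-marking} of $\g$ is a list of $n$ pairs $(a_i,b_i)$ of elements of $\g$. An \emph{isomorphism} of marked Lie algebras is an isomorphism $\phi\colon\g\to\g'$ such that
\[ \phi(a_i)=e^{\ad z_i}a'_i\quad\text{and}\quad\phi(b_i)=e^{\ad z_i}b'_i \]
for some $z_1,\dots,z_n\in\g'$. We say that $\g$ and $\g'$ are \emph{$q$-equivalent} if $\g_q$ and $\g'_q$ are isomorphic as marked Lie algebras.
\end{defi}

The Malcev peripheral system of a link is thus a marked Lie algebra, and assertion (1) of the Main Theorem is $N$-equivalence.

\subsection{Rational presentations}

Let $\f$ be the complete free Lie algebra on $Y_1,\dots,Y_g$, with $g\ge1$, and set $y_j^t:=\exp(tY_j)$. A \emph{rational word} is a nonempty product $y_{j_1}^{t_1}\cdots y_{j_l}^{t_l}$ with rational exponents. Its factors are its \emph{syllables}.

\begin{defi}
A \emph{rational presentation} consists of $g$ generators, $p$ rational words called relators, and $2n$ rational words called marking words. It presents the quotient of $\f$ by the logarithms of the relators, marked by the logarithms of the marking words. Its \emph{size} is $g+s$, where $s$ is the total number of syllables. Its \emph{shape} is what remains when the exponents are forgotten.
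\end{defi}

There are finitely many shapes of any given size. For a fixed shape and a vector of exponents $t\in\Q^s$, we denote by
\[ w(t)\in\f^{\,p+2n} \]
the list of logarithms of the relators and marking words. By the Baker--Campbell--Hausdorff formula, the image of $w(t)$ in $\f_q^{\,p+2n}$ is a polynomial function of $t$, for each $q$.

\subsection{Unipotent orbits}

\begin{lem}\label{lem:closed}
Let $H$ be a unipotent algebraic group over $\Q$, acting linearly on $\Q^m$. Then every $H(\Q)$-orbit is closed for the Zariski topology of $\Q^m$.
\end{lem}

\begin{proof}
Orbits of $H(\ov\Q)$ are closed, by the Kostant--Rosenlicht theorem \cite[Prop.~4.10]{Bo}. The stabilizer of a rational point is unipotent, so its first Galois cohomology set is trivial \cite[III.2.1]{Se}. Hence the rational points of the orbit form a single $H(\Q)$-orbit.
\end{proof}

\section{Presentations of bounded size and finite determinacy}

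This section contains the algebraic half of the Main Theorem.

\begin{theo}\label{th:alg}
Let $\g$ be a marked Lie algebra and let $m$ be an integer. There is an integer $N$ such that any marked Lie algebra which has a rational presentation of size at most $m$, and is $N$-equivalent to $\g$, is isomorphic to $\g$.
\end{theo}

It is enough to treat each shape separately. We therefore fix a shape, with $g$ generators, $p$ relators and $s$ syllables.

\subsection{The contact group}

Any vector $w=(r_1,\dots,r_p,a_1,b_1,\dots,a_n,b_n)$ of $\f_q^{\,p+2n}$ presents a marked nilpotent Lie algebra, namely the quotient of $\f_q$ by the ideal generated by the $r_j$.

Let $U_q$ be the free associative algebra on $Y_1,\dots,Y_g$ modulo words of length $\ge q$. It is a local ring, with maximal ideal $\mathfrak m$ generated by the $Y_j$. It acts on $\f_q$ by the adjoint action, and the ideals of $\f_q$ are its $U_q$-submodules. Let $P_q$ be the group of matrices
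\[ \begin{pmatrix}B&0\\ C&D\end{pmatrix}, \]
where $B\in\GL_p(U_q)$, where $C$ is any $2n\times p$ matrix over $U_q$, and where $D$ is a diagonal matrix with entries $e^{z_1},e^{z_1},\dots,e^{z_n},e^{z_n}$ for some $z_i\in\f$. The group $\Aut(\f_q)$ acts on $U_q$, hence on $P_q$, and
\[ K_q:=P_q\rtimes\Aut(\f_q) \]
acts linearly on $\f_q^{\,p+2n}$.

\begin{lem}\label{lem:lift}
Let $\rr,\rr'$ be ideals of $\f_q$. Any isomorphism $\phi\colon\f_q/\rr\to\f_q/\rr'$ is induced by an automorphism of $\f_q$.
\end{lem}

\begin{proof}
The space $\f_1=\Q^g$ surjects onto the abelianization of $\f_q/\rr'$ in two ways, directly and through $\phi$. The two surjections differ by some $A\in\GL_g(\Q)$, and $\rr'$ maps onto the kernel of the first one. We can thus lift the image under $\phi$ of each $Y_j$ to an element of $\f_q$ with linear part $AY_j$. The resulting endomorphism has an invertible linear part, so it is an automorphism.
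\end{proof}

\begin{lem}\label{lem:orbit}
Two vectors $w,w'\in\f_q^{\,p+2n}$ present isomorphic marked Lie algebras if and only if they lie in the same $K_q$-orbit.
\end{lem}

\begin{proof}
The `if' part follows from the definitions. Conversely, by Lemma \ref{lem:lift}, we may assume that the relator tuples $r$ and $r'$ generate the same ideal $\rr$, and that the isomorphism is the identity. Both tuples span the vector space $\rr/\mathfrak m\rr$, so $r'\equiv B_0r$ modulo $\mathfrak m\rr$ for some $B_0\in\GL_p(\Q)$. Hence $r'=(B_0+B_1)r$, where $B_1$ has entries in $\mathfrak m$, and $B:=B_0+B_1$ is invertible. Finally, there are elements $z_i$ such that $a_i'-e^{\ad z_i}a_i$ and $b_i'-e^{\ad z_i}b_i$ lie in $\rr$. Expressing these differences in terms of $r$ gives the matrix $C$.
\end{proof}

Set $R:=\GL_p(\Q)\times\GL_g(\Q)$, viewed in $K_q$ as the constant matrices $B$ and the linear automorphisms. Taking the constant term of $B$ and the linear part of an automorphism defines a retraction $K_q\to R$. Its kernel $K_q^u$ is an iterated extension of vector groups, as one sees by filtering by degree, and is the group of rational points of a unipotent algebraic group. We have $K_q=R\,K_q^u$. Note that $R$ does not depend on $q$, and that all this is compatible with truncation from $q+1$ to $q$.

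\subsection{Proof of Theorem \ref{th:alg}}

If, for some $q$, no presentation of our shape is $q$-equivalent to $\g$, we take $N=q$. We assume from now on that this does not happen.

We first show that $\g$ is presented by some vector $w^0\in\f^{\,p+2n}$. The case $q=1$ of the assumption allows us to write $\g=\f/\rr$. By the assumption and Lemma \ref{lem:lift}, the image $\rr^{(q)}$ of $\rr$ in $\f_q$ is generated by $p$ elements, for each $q$. The spaces $\rr^{(q)}/\mathfrak m\rr^{(q)}$ therefore have dimension at most $p$. They form a tower of surjections, which must be eventually constant. So there are $p$ elements of $\rr$ that span all of them, and hence generate every $\rr^{(q)}$. Together with lifts of the marking, these elements form $w^0$.

Next, consider the sets
\[ W_q:=\big\{(t,\rho)\in\Q^s\times R\ \big|\ \rho\cdot w(t)\in K_q^u\cdot w^0\ \text{ in }\f_q^{\,p+2n}\big\}. \]
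They are Zariski closed by Lemma \ref{lem:closed}, and $W_{q+1}\subset W_q$. Since $\Q^s\times R$ is a Noetherian space, there is an integer $N$ such that $W_q=W_N$ for all $q\ge N$.

Suppose that $w(t)$ presents a Lie algebra which is $N$-equivalent to $\g$. By Lemma \ref{lem:orbit}, we have $(t,\rho)\in W_N$ for some $\rho$. Hence all the sets
\[ S_q:=\{\kappa\in K_q^u\mid \kappa\cdot w^0=\rho\cdot w(t)\} \]
are nonempty. Each $S_q$ is a coset of the stabilizer of $w^0$, which is the exponential of a finite dimensional Lie algebra. For fixed $q$, the images of the $S_{q'}$ in $S_q$ are thus nested cosets, associated with a decreasing chain of Lie subalgebras, and they are eventually constant. By the Mittag-Leffler criterion, $\varprojlim S_q$ is nonempty. An element of this limit provides an isomorphism between the marked Lie algebras presented by $w^0$ and $w(t)$. \qed

\section{Volume and the size of presentations}

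In this section, $M$ is a compact, connected, orientable $3$-manifold whose boundary is a possibly empty union of tori. We denote by $\vol(M)$ the sum of the volumes of the hyperbolic pieces of its prime summands. This is a constant multiple of the simplicial volume \cite{Th,So}. A \emph{peripheral marking} of $\g(M)$ is given by a pair of elements in the fundamental group of some of the boundary tori. Recall that there are at most $b_1(M)$ such tori.

The geometric half of the Main Theorem reads as follows.

\begin{theo}\label{th:size}
There is a universal constant $C$ such that $\g(M)$, with any peripheral marking, has a rational presentation of size at most $C\big(\vol(M)+b_1(M)+1\big)$.
\end{theo}

The number of Seifert pieces and of singular fibers is not bounded by these quantities. The point of the proof is that most of them are invisible in $\g(M)$.

\subsection{Blocks}\label{sec:blocks}

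Both $\vol$ and $b_1$ are additive under connected sum, and a summand with $b_1=0$ is closed and has trivial Malcev Lie algebra. Since at most $b_1(M)$ summands remain, it is enough to prove Theorem \ref{th:size} when $M$ is prime.

By geometrization, $M$ can then be cut along tori into Seifert manifolds and hyperbolic manifolds of finite volume. A Seifert piece can be cut further into solid tori and copies of $\Sigma\times S^1$, where $\Sigma$ is a pair of pants. Indeed, after removing neighborhoods of some fibers, the base is cut into pants and M\"obius bands, and the part over a M\"obius band also fibers over a disk with two singular fibers. For the hyperbolic pieces, we use the theorem of J\o rgensen and Thurston in the form proved in \cite{KR}: a hyperbolic $3$-manifold of finite volume $v$ is a Dehn filling of a compact manifold which has a triangulation with $O(v)$ tetrahedra.

In this way $M$ is a union of \emph{blocks} glued along tori. These are solid tori, \emph{pants blocks} $\Sigma\times S^1$, and \emph{thick blocks}, which have $O(\vol(M))$ tetrahedra in total.

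By van Kampen's theorem, $\g(M)$ is obtained from the Lie algebras of the blocks by identifying the images of the spaces $H_1(T;\Q)$, for $T$ a gluing torus. There is one conjugating letter for each edge of the dual graph outside a maximal tree. No injectivity is needed here. Composing a map from $H_1(T;\Q)$ with an inner automorphism leaves the result unchanged, up to an isomorphism that conjugates the image of each block. We use this freely.

\subsection{Trees of Seifert blocks}

\begin{lem}\label{lem:tree}
Let $Y$ be a union of solid tori and pants blocks whose dual graph is a tree, and which has one or two boundary tori. Then $\g(Y)$ is the free product of a free Lie algebra and a Lie algebra $\fa$ such that, up to conjugation, one of the following holds:
\begin{itemize}
\item[(a)] there is one boundary torus, and it maps onto $\fa=\Q$;
\item[(b)] there are two, and they map onto the two factors of $\fa=\Q*\Q$;
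\item[(c)] there are two, and each maps isomorphically onto the abelian Lie algebra $\fa=\Q^2$.
\end{itemize}
\end{lem}

\begin{proof}
We argue by induction on the number of blocks. A solid torus is of type (a). Otherwise, let $B$ be a block containing a boundary torus $T$ of $Y$. It is a pants block, with two further tori $T'$ and $T''$. Since $Y$ has at most two boundary tori, one of these, say $T''$, is the entire boundary of a subtree $Y''$, which has type (a). Gluing $Y''$ to $B$ kills a line of $H_1(T'';\Q)$ and adds a free factor.

The Lie algebra $\g(B)$ is the product of a central line $\Q f$ and a free Lie algebra on $c,c'$. The tori $T,T',T''$ are spanned by $f$ together with $c$, $c'$ and $\log(e^ce^{c'})$ respectively. If the line that is killed is $\Q f$, the quotient is freely generated by $c$ and $c'$. If not, the relation reads $e^ce^{c'}=e^{tf}$ for some $t\in\Q$, and the quotient is abelian, with bases $(f,c)$ and $(f,c')$. So $B\cup Y''$ has type (b) or (c).

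If $T'$ lies in $\partial Y$ we are done. Otherwise, $Y$ is obtained by gluing $B\cup Y''$ along $T'$ to a smaller tree, to which the induction hypothesis applies. If one side has type (c), its factor $\Q^2$ is identified with $H_1(T';\Q)$, and $Y$ has the type of the other side. If neither side has type (c), the gluing replaces two factors $\Q$, both quotients of $H_1(T';\Q)$, by their pushout. This pushout is $\Q$ or $0$ and joins the free part, so that $Y$ has type (a) or (b).
\end{proof}

\subsection{Proof of Theorem \ref{th:size}}

Set $v:=\vol(M)+b_1(M)+1$, and let $\mathcal G$ be the dual graph of the blocks, so that $b_1(\mathcal G)\le b_1(M)$. Call \emph{special} the thick blocks, the blocks meeting $\partial M$, and one arbitrarily chosen block. There are $O(v)$ of them. Let $\mathcal G_0$ be obtained from $\mathcal G$ by repeatedly deleting non-special vertices of valence one. Call a block \emph{principal} if it is special or has valence at least three in $\mathcal G_0$.

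The leaves of $\mathcal G_0$ are special. The number of its vertices of valence at least three is at most $2b_1(\mathcal G)$ plus the number of leaves. Hence there are $O(v)$ principal blocks, with $O(v)$ boundary tori in total. Each component of the rest of $M$ is either a tree hanging from a principal block, or a path of $\mathcal G_0$ with trees hanging from it. In both cases Lemma \ref{lem:tree} applies.

We first present the principal blocks. In a thick block, choose a maximal tree of the $1$-skeleton which restricts to a maximal tree on each boundary torus. The other edges are generators, and each triangle gives a relator with at most three syllables. On each boundary torus $T$, two of these generators $a,b$ form a basis of $H_1(T;\Q)$. Pants blocks and solid tori have presentations of bounded size with the same property. The total size so far is $O(v)$, and every element of each $H_1(T;\Q)$ is the logarithm of a word $a^tb^{t'}$ with two syllables.

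We now add the rest of $M$.
\begin{itemize}
\item A component of type (a) or (b) adds one relator $a^tb^{t'}$ for each of its boundary tori.
\item A component of type (c), or a torus shared by principal blocks, identifies two spaces $H_1(T;\Q)$ and $H_1(T';\Q)$. This adds two relators of the form $uau^{-1}a'^{\,t}b'^{\,t'}$, where $u$ is a conjugating letter or is absent.
\item The conjugating letters and the free factors given by Lemma \ref{lem:tree} add at most $b_1(M)$ generators, since they are independent in the abelianization.
\end{itemize}
Finally, each marking word has two syllables. The presentation has size $O(v)$. \qed

\subsection{Finite determinacy for $3$-manifolds}

\begin{theo}\label{th:3mfd}
Let $\g$ be a marked Lie algebra and let $V\ge 0$. There is an integer $N$ such that, if $\vol(M)\le V$ and $\g(M)$, with some peripheral marking, is $N$-equivalent to $\g$, then these two marked Lie algebras are isomorphic.
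\end{theo}

\begin{proof}
Already $1$-equivalence implies $b_1(M)=\dim\g_1$. Theorem \ref{th:size} then bounds the size of a presentation of $\g(M)$, and Theorem \ref{th:alg} applies.
\end{proof}

Taking for $M$ the exterior of $L$, and for $\g$ the Malcev peripheral system of $L_0$, gives the implication (1)$\Rightarrow$(3) of the Main Theorem. The implications (3)$\Rightarrow$(2)$\Rightarrow$(1) are immediate.

\section{Milnor invariants and lower bounds for the volume}

Let $L$ be an $n$-component link with group $G$, and let $F$ be the free group on $x_1,\dots,x_n$. By \cite{Mi2}, a choice of meridians gives a presentation
\begin{equation}\label{eq:milnor}
G/\Gamma_{q+1}G=\big\langle x_1,\dots,x_n\ \big|\ [x_1,\lambda_1],\dots,[x_n,\lambda_n],\ \Gamma_{q+1}F\big\rangle,
\end{equation}
where $\lambda_i\in F$ represents the $i$th preferred longitude. For $l\le q$, the integer $\mu(j_1\cdots j_l\,i)$ is the coefficient of $X_{j_1}\cdots X_{j_l}$ in the expansion of $\lambda_i$ under $x_j\mapsto1+X_j$. We say that $\ov\mu(I)$ has \emph{no indeterminacy} if $\mu(J)=0$ whenever $J$ is obtained from $I$ by deleting at least one index and permuting cyclically. In that case $\ov\mu(I)=\mu(I)$.

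\subsection{The first non-vanishing invariant}

\begin{proof}[Proof of the Corollary]
Take $L_0$ trivial in the Main Theorem, and set $k=N+1$. If the invariants with $r(I)\le k$ vanish, so do those of length at most $N+1$. By \eqref{eq:milnor}, $L$ is then $N$-equivalent to $L_0$, hence $q$-equivalent to it for all $q$.

The surjection $F/\Gamma_{q+1}F\to G/\Gamma_{q+1}G$ therefore preserves the Hirsch length. Its source is torsion-free, so it is an isomorphism. The longitudes have zero logarithm in this torsion-free group, and so they are trivial in it. As $q$ is arbitrary, all Milnor invariants vanish. For the last assertion, note that the number of cusps of a hyperbolic manifold is bounded in terms of its volume.
\end{proof}

There is an explicit bound when the Alexander polynomial is nonzero. From now on, $C$ is the constant of Theorem \ref{th:size}.

\begin{prop}\label{prop:eff}
Let $L$ be a link with $n\ge2$ components and nonzero multivariable Alexander polynomial. If its Milnor invariants of length less than $d$ vanish, then
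\[ (n-1)(d-1)<2^{C(\vol(L)+n+1)}. \]
\end{prop}

\begin{proof}
Set $\mathcal O:=\Q[[h]]$. Choose $u\colon G\to\Z$ such that the Alexander matrix has corank one at the character $\chi:=e^{hu}$. Let $Z_k$ be the space of $\chi$-cocycles $G\to\mathcal O/h^k$. These are the lifts of $u$ to the uniquely divisible nilpotent group $(\mathcal O/h^k)\rtimes\Q$. So $Z_k$ is the kernel modulo $h^k$ of the Jacobian matrix of any rational presentation of $\g(G)$.

A matrix over $\mathcal O$ with corank $c$ and nonzero elementary divisors $h^{e_j}$ has a kernel modulo $h^k$ of dimension $ck+\sum_j\min(e_j,k)$. Hence all these Jacobian matrices have corank one, and they have the same value of $e:=\sum_je_j$. This number is the least order of a nonzero minor of maximal size.

By \eqref{eq:milnor}, the group $G/\Gamma_dG$ is free nilpotent of rank $n$. Since $(\mathcal O/h^{d-1})\rtimes\Q$ has class at most $d-1$, we get $\dim Z_{d-1}=n(d-1)$. Therefore $e\ge(n-1)(d-1)$.

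Now use a presentation of size $m\le C(\vol(L)+n+1)$. The value of a cocycle on $y^t$ is its value on $y$ multiplied by $(\chi(y)^t-1)/(\chi(y)-1)$, or by $t$ if $\chi(y)=1$. Multiply the column of $y$ by $\chi(y)-1$ whenever this is nonzero. Each syllable then contributes at most two terms, each a constant times some $e^{\alpha h}$. If the relators have $m_1,m_2,\dots$ syllables, any minor is a linear combination of at most $\prod_j2m_j\le2^m$ exponentials. By the Vandermonde determinant, such a combination is zero or has order less than $2^m$. So $e<2^m$.
\end{proof}

\subsection{Generic invariants}

\begin{theo}\label{th:dim}
Let $\mathcal I$ be a finite set of sequences. Consider the $n$-component links $L$ with $\vol(L)\le V$ such that $\ov\mu_L(I)$ has no indeterminacy for all $I\in\mathcal I$. The vectors $(\ov\mu_L(I))_{I\in\mathcal I}$ lie in an algebraic subset of $\C^{\mathcal I}$ of dimension at most $C(V+n+1)$.
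\end{theo}

\begin{proof}
Let $I=j_1\cdots j_l\,i$ be in $\mathcal I$, and let $L$ be such a link. Denote by $\mathcal U$ the group of upper unitriangular complex matrices of size $l+1$, and set
\[ A_j:=1+\sum_{a\,:\,j_a=j}E_{a,a+1}\in\mathcal U. \]
Under $x_j\mapsto A_j$, the $(a,b+1)$ entry of the image of a word is the coefficient of $X_{j_a}\cdots X_{j_b}$ in its expansion. As there is no indeterminacy, both $(x_j-1)(\lambda_j-1)$ and $(\lambda_j-1)(x_j-1)$ map to zero. By \eqref{eq:milnor}, we obtain a homomorphism $G\to\mathcal U$.

Now let $\theta\colon G\to\mathcal U$ be any homomorphism sending each $x_j$ to a conjugate of $A_j$. The $(a,b+1)$ entry of $\theta(x_j)-1$ vanishes unless $j$ is one of $j_a,\dots,j_b$, and $\theta(x_j)$ has the same superdiagonal as $A_j$. So only subsequences of $j_1\cdots j_l$ contribute to the expansion of $\theta(\lambda_i)$, and
\[ \theta(\lambda_i)=1+\ov\mu_L(I)\,E_{1,l+1}. \]
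This matrix is central in $\mathcal U$, so conjugating the longitude does not affect it.

Fix a shape of size at most $C(V+n+1)$, with $s$ syllables, and allow complex exponents. Let $X\subset\C^s\times\C^{\mathcal I}$ be the set of pairs $(t,\nu)$ such that, for each $I$, the relators have a solution in the corresponding group $\mathcal U$ in which the meridian words are conjugate to the $A_j$ and the $i$th longitude word has corner entry $\nu_I$. By Chevalley's theorem, $X$ is constructible. So is its subset $X'$ lying over those $t$ whose fiber is a single point, and $\dim X'\le s$.

If $t$ gives a presentation for $L$, we have just seen that the fiber over $t$ is the single point $(\ov\mu_L(I))_I$. By Theorem \ref{th:size}, all our vectors therefore lie in the projections of finitely many sets $X'$.
\end{proof}

Recall that the link-homotopy classes of $n$-component links whose proper sublinks are link-homotopically trivial, called \emph{almost trivial}, are in bijection with $\Z^{(n-2)!}$ through Milnor invariants of length $n$ \cite{Mi1}. Recall also that, on links whose invariants of length less than $d$ vanish, those of length $d$ fill out a lattice $D_{n,d}$, whose rank was computed by Orr \cite{Or}. This rank is asymptotic to $n^d/d^2$ for fixed $n\ge2$. Theorem \ref{th:dim} gives the following.

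\begin{cor}\label{cor:generic}
\begin{enumerate}
\item Outside a proper algebraic subset of $\Z^{(n-2)!}$, every link in an almost trivial link-homotopy class has volume at least $(n-2)!/C-n-2$.
\item Outside a proper algebraic subset of $D_{n,d}$, every link realizing a given vector has volume at least $\operatorname{rk}(D_{n,d})/C-n-2$.
\end{enumerate}
\end{cor}

\begin{rem}
These bounds are sharp up to a factor $O(nd)$, where $d=n$ in the first case. Take tree claspers $T_1,\dots,T_r$ with $d$ simple leaves on the trivial link, lying in disjoint horizontal slices. They can be chosen so that their Milnor invariants $\nu_1,\dots,\nu_r$ form a basis of $\Z^{(n-2)!}$, or of a finite index subgroup of $D_{n,d}$. Milnor invariants of length $d$ are additive under such surgeries, and multilinear in the homology classes of the leaves, see \cite{Ha,CST}. Making one leaf of $T_j$ link its strand $m_j$ times thus realizes $\sum_jm_j\nu_j$.

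This twisting is produced by a surgery on one extra circle for each $j$. So all these link exteriors are Dehn fillings of the exterior of a single link with $O(ndr)$ crossings. Simplicial volume is at most linear in the crossing number, and does not increase under Dehn filling \cite[\S6.5]{Th}. Hence all these links have volume $O(ndr)$.
\end{rem}

\section{The mapping class case}

Let $S$ be a closed orientable surface of genus at least $2$, with fundamental group $\pi$. The \emph{Johnson filtration} consists of the subgroups $J_k$ of mapping classes that act on $\pi/\Gamma_{k+1}\pi$ by inner automorphisms. We use the facts that the groups $J_1/J_k$ are torsion-free, and that $\bigcap_kJ_k$ is trivial \cite{As,BL,Pa}. The mapping torus of $\varphi$ is denoted by $M_\varphi$.

\begin{theo}\label{th:johnson}
For each $S$ and each $V$, there is an integer $k$ such that $\vol(M_\varphi)>V$ for every nontrivial $\varphi\in J_k$. If only pseudo-Anosov classes are considered, $k$ can be chosen independently of $S$.
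\end{theo}

\begin{proof}
Let $k\ge1$ be given by Theorem \ref{th:3mfd} for the Lie algebra $\g(\pi\times\Z)$, with the empty marking. Let $\varphi\in J_k$ satisfy $\vol(M_\varphi)\le V$. Write $G=\pi_1M_\varphi=\pi\rtimes\langle\tau\rangle$, where $\tau$ acts trivially on $\pi/\Gamma_{k+1}\pi$. Since $\tau$ acts trivially on $H_1(S)$, we have $\Gamma_qG=\Gamma_q\pi$ for all $q\ge2$. Hence
\[ G/\Gamma_{q+1}G=(\pi/\Gamma_{q+1}\pi)\rtimes\langle\tau\rangle, \]
which is a torsion-free group. For $q=k$ this is a direct product. Theorem \ref{th:3mfd} thus gives $\g(G)\cong\g(\pi)\times\Q$.

Let $q\ge2$. The Lie algebra $\g(G)_q$ has a central element outside its derived subalgebra. So $G/\Gamma_{q+1}G$ has a central element $x\tau^j$, with $x\in\pi$, whose homology class is nonzero. The center of $\pi/\Gamma_3\pi$ is its commutator subgroup, so $j\ne0$. It follows that $\varphi^j\in J_q$, and then that $\varphi\in J_q$. Since $q$ is arbitrary, $\varphi$ is trivial.

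If $\varphi\in J_1$ is pseudo-Anosov, then $M_\varphi$ is hyperbolic by Thurston's theorem. The triangulation of Section \ref{sec:blocks} shows that $b_1(S)+1=b_1(M_\varphi)$ is $O(\vol(M_\varphi))$. Only finitely many surfaces can therefore occur for a given $V$, which proves the last assertion.
\end{proof}

\begin{rem}
On a fixed surface, the Weil--Petersson translation length of a pseudo-Anosov class is comparable to the volume of its mapping torus \cite{Br}. By Theorem \ref{th:johnson}, the least such length in $J_k$ tends to infinity with $k$.
\end{rem}

\end{document}
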